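\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{setspace}
\allowdisplaybreaks

\title[Dixmier's problem and negative curvature]{Dixmier's problem for locally compact groups and negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}
\onehalfspace

\begin{abstract}
We prove an inequality for convolution operators on unitarizable locally compact groups, and show that it is violated whenever an exponentially growing part of the group has rapid decay.

This settles Dixmier's problem for non-discrete groups with features of negative curvature. No topological group acting on a proper CAT(0) space with two independent rank one isometries is unitarizable. Neither is a topological group with a non-elementary action on an arbitrary simplicial tree, nor a second countable locally compact group with a non-elementary acylindrical action on a hyperbolic space.
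\end{abstract}

\maketitle

\section{A logarithmic inequality}

Let $G$ be a topological group. By a representation of $G$ we mean a strongly continuous homomorphism $\pi$ into the invertible operators on a Hilbert space $\cH$. The group is \emph{unitarizable} if each representation with $\sup_g\|\pi(g)\|<\infty$ preserves an inner product equivalent to the given one. All actions in this note are continuous, and all locally compact groups are second countable.

Amenable groups are unitarizable \cite{day,dixmier}, and Dixmier asked for the converse. Our aim is to show that various actions on metric spaces rule out unitarizability, see Theorem \ref{main} and Corollaries \ref{proper}--\ref{tree}. These actions all produce free subgroups, which is enough when $G$ is discrete. In general that argument breaks down, since a representation induced from a subgroup which is not open need not contain the original one. We only use the following elementary facts.

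\begin{lem}\label{basic}
Let $G$ be a unitarizable topological group.
\begin{enumerate}
\item[(a)] Every open subgroup of $G$ is unitarizable, and so is every topological group in which $G$ has a dense continuous image.
\item[(b)] If $G$ is locally compact, the kernel of its modular function is unitarizable.
\item[(c)] Let $\sigma$ be a unitary representation on $\cH$, and let $\partial\colon G\to B(\cH)$ be bounded and strongly continuous with $\partial(gh)=\partial(g)\sigma(h)+\sigma(g)\partial(h)$. Then there is $B\in B(\cH)$ with $\partial(g)=B\sigma(g)-\sigma(g)B$ for all $g$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be an open subgroup or the kernel in (b), and let $\pi$ be a uniformly bounded representation of $H$. Choose a section $s\colon G/H\to G$ with $s(H)=e$, which is Borel in the second case. The induced representation
$$(\Pi(g)\xi)(p)=\pi\big(s(p)^{-1}g\,s(g^{-1}p)\big)\,\xi(g^{-1}p),\qquad \xi\in L^2(G/H;\cH),$$
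is uniformly bounded. If $H$ is open, then $\Pi|_H$ contains $\pi$, which gives the first claim in (a). The second follows from continuity.

For (b) it is enough to treat separable $\cH$. Indeed, countable direct sums then show that the separable subrepresentations of a given $\pi$ have invariant inner products with uniform equivalence constants, and we can take a pointwise limit of these. Let $T$ be positive and invertible with $\Pi(g)^*T\Pi(g)=T$. Multiplication by a character of the abelian group $G/H$ commutes with each $\Pi(g)$ up to a scalar of modulus one. After averaging over the characters with an invariant mean, we may therefore assume that $T$ commutes with $L^\infty(G/H)$. Then $T$ is a field $(T_p)$ of positive invertible operators. An element $h\in H$ acts on the fibre over $p$ by $\pi(s(p)^{-1}hs(p))$. Letting $h$ run through a countable dense set, we see that almost every $T_p$ defines a $\pi(H)$-invariant inner product.

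For (c), consider the uniformly bounded representation $\left(\begin{smallmatrix}\sigma&\partial\\0&\sigma\end{smallmatrix}\right)$. The subspace $\cH\oplus0$ has a closed invariant complement, necessarily of the form $\{(B\xi,\xi)\mid \xi\in\cH\}$ with $B$ bounded. Its invariance is the stated formula.
\end{proof}

Now let $G$ be locally compact and unimodular. We write $|E|$ for the Haar measure of a set and $\lambda$ for the left regular representation. Products and powers of functions on $G$ are convolutions, so that $(\xi f)(x)=\int\xi(y)f(y^{-1}x)\,dy$. A \emph{bump} is a bounded non-negative Borel function with compact support which does not vanish almost everywhere. We put $f^*(x)=f(x^{-1})$ and call $f$ symmetric if $f^*=f$. Left and right convolution by a symmetric bump $f$ are self-adjoint operators on $L^2(G)$. They have the same norm, denoted by $\|f\|$.

\begin{thm}\label{ineq}
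Let $G$ be a unitarizable unimodular locally compact group. There is a constant $C$ with the following property. If $a$ and $q$ are symmetric bumps with $\|q\|\le1$ and $\varepsilon:=|\{a\ne0\}|\cdot\|q\|_\infty<1$, then
$$\langle aq,qa\rangle\le\frac{C\,\|a\|_2^2}{\log(1/\varepsilon)}.$$
\end{thm}
\begin{proof}
First, there is $C_0$ such that every bounded operator $A$ on $L^2(G)$ satisfies
\begin{equation}\label{dist}
{\rm dist}\big(A,\lambda(G)'\big)\le C_0\,\sup_{g\in G}\|A-\lambda(g)A\lambda(g)^*\|.
\end{equation}
Otherwise we find $A_n$ for which the supremum is at most $1$ and the distance is at least $n$. Apply Lemma \ref{basic}(c) to $\sigma=\bigoplus_n\lambda$ and $\partial(g)=\bigoplus_n[A_n,\lambda(g)]$. If $B_n$ is the $n$-th diagonal block of $B$, then $A_n-B_n\in\lambda(G)'$. Hence $n\le\|B\|$ for all $n$, which is absurd.

Assume $\|a\|_2=1$ and put $\Omega=\{a\neq0\}$. Choose a bounded Borel function $v>0$ with $\|v\|_2\le|\Omega|^{1/2}/2$ and set
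$$u=\sum_{k\ge0}2^{-k}(1_\Omega+v)q^k.$$
The series converges in $L^2(G)$, and uniformly by the Cauchy-Schwarz inequality. We have
$$u>0,\qquad u\ge1\ \mbox{ on }\Omega,\qquad uq\le2u,\qquad\|u\|_2\le3|\Omega|^{1/2}.$$
Let $L=\frac12\log(1/\varepsilon)$ and $\varphi(t)=\min\{1,\max\{0,t/L\}\}$. Define a bounded operator by
$$(A\xi)(x)=\int \varphi\Big(\log\frac{u(y)}{u(x)}\Big)\,q(y^{-1}x)\,\xi(y)\,dy.$$

The conjugate $\lambda(g)A\lambda(g)^*$ is given by the same formula with $u'=\lambda(g)u$ in place of $u$, and again $u'q\le2u'$. Put
$$t(x,y)=\Big(\frac{u(y)}{u(x)}\Big)^{1/2}\Big(\frac{u'(x)}{u'(y)}\Big)^{1/2}.$$
The two arguments of $\varphi$ differ by $2|\log t|\le t+1/t$. So the two kernels differ by at most $q(y^{-1}x)(t+1/t)/L$. For non-negative $\xi,\eta\in L^2(G)$, the symmetry of $q$ gives
\begin{align*}
\Big(\iint q(y^{-1}x)\,t(x,y)\,\eta(x)\xi(y)\Big)^2
&\le\iint q(y^{-1}x)\frac{u(y)}{u(x)}\eta(x)^2\cdot\iint q(y^{-1}x)\frac{u'(x)}{u'(y)}\xi(y)^2\\
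&\le4\,\|\eta\|_2^2\,\|\xi\|_2^2,
\end{align*}
and the same holds for $1/t$. Thus $\|A-\lambda(g)A\lambda(g)^*\|\le4/L$ for every $g\in G$.

Every $T\in\lambda(G)'$ commutes with left convolution by $q$, so $\langle Ta,qa\rangle=\langle T(qa),a\rangle$. By \eqref{dist}, we obtain
\begin{align*}
\frac{8C_0}{L}&\ge\langle Aa,qa\rangle-\langle A(qa),a\rangle\\
&=\iint a(y)\,q(y^{-1}x)\,(qa)(x)\Big[\varphi\Big(\log\frac{u(y)}{u(x)}\Big)-\varphi\Big(\log\frac{u(x)}{u(y)}\Big)\Big]dx\,dy.
\end{align*}
The bracket is always at least $-1$. It equals $1$ if $y\in\Omega$ and $x$ lies outside $E=\{u>e^{-L}\}$. Hence the last integral is at least $\langle aq,qa\rangle-2\int_E(aq)(x)\,(qa)(x)\,dx$. Since $|E|^{1/2}\le3e^L|\Omega|^{1/2}$, $\|aq\|_2\le1$ and $\|qa\|_\infty\le\|q\|_\infty|\Omega|^{1/2}$, the integral over $E$ is at most $3e^L\varepsilon=3\sqrt\varepsilon$. Therefore
$$\langle aq,qa\rangle\le\frac{8C_0}L+6\sqrt\varepsilon\le\frac{16C_0+6}{\log(1/\varepsilon)}.\qedhere$$
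\end{proof}

Let us compare this with earlier work. The first non-unitarizable group, ${\rm SL}_2(\R)$, was found by analytic continuation of its principal series \cite{ehrenpreis,kunzestein}, and there are similar families on trees \cite{pytlik}. For discrete groups, Bo\.zejko-Fendler \cite{bozejko} obtained non-inner derivations by cutting a convolution kernel in two, see also \cite{pisier}. Epstein-Monod \cite{epstein} derived from this an inequality for invariant random forests. Thom \cite{thom} used that inequality to show that finitely generated unitarizable groups with an element of infinite order have fixed price one. The discrete case of Dixmier's problem has now been solved completely by OpenAI \cite{openai}, see also Alekseev's account \cite{alekseev}.

The solution in \cite{openai,alekseev} also works by contradicting a version of \eqref{dist}. It attaches different matrices to different walks in an invariant way. There is no such labelling when a compact stabilizer permutes the walks. Theorem \ref{ineq} needs no labelling, and will play the role that the forest inequality has in \cite{thom}. The idea of bounding a logarithm by a weight and its inverse is borrowed from the commutator theorem of Coifman-Rochberg-Weiss \cite{crw}.

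\section{Relative rapid decay}

A group has rapid decay if $\|f\|/\|f\|_2$ is bounded by a polynomial in $r$ for all $f$ supported in the ball of radius $r$, see \cite{haagerup,cps}. We ask for such a bound only on bounded products of certain sets, and assume nothing about the rest of the group. It is essential that the exponent $s$ below does not depend on $k$.

\begin{thm}\label{criterion}
Let $G$ be a unimodular locally compact group, and let $S_1\subset S_2\subset\cdots$ be compact symmetric neighbourhoods of $e$. Suppose there are constants $c>0$, $s\ge0$ and $C_k\ge1$ such that for all integers $k,r\ge1$
\begin{enumerate}
\item[(i)] $|S_r|\ge c\,2^r$ and $|S_r^k|\le C_k^r$, and
\item[(ii)] $\|f\|\le C_k\,r^s\,\|f\|_2$ for every symmetric bump $f$ supported in $S_r^k$.
\end{enumerate}
Then $G$ is not unitarizable.
\end{thm}
\begin{proof}
Let $\chi=1_{S_1}$ and let $\cP$ be the set of functions $\chi\psi\chi$ with $\psi$ a bump. It is closed under convolution and under $*$. We claim that there is $c_0>0$ with
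\begin{equation}\label{lower}
\|f_1f_2\|_2\ge c_0\,\|f_1\|_2\,\|f_2\|_2\qquad\mbox{for all }f_1,f_2\in\cP.
\end{equation}
Choose a compact symmetric neighbourhood $V$ of $e$ with $V^2\subset S_1$, and cover $S_1$ by $l$ right translates of $V$. For $f=\chi\psi\chi$ put $\tilde f=\chi\psi1_V$. Then $\|f\|_2\le l\|\tilde f\|_2$, and $f(xz)\ge\tilde f(x)$ for $z\in V$. Hence
$$(f^*f)(z)=\int f(x)f(xz)\,dx\ge l^{-2}\|f\|_2^2\qquad\mbox{for }z\in V.$$
We apply this to $f_1$ and $f_2^*$. Since $\|f_1f_2\|_2^2=\langle f_1^*f_1,f_2f_2^*\rangle$, we get \eqref{lower} with $c_0=|V|^{1/2}l^{-2}$.

For $k\ge3$, let $\Lambda_k(r)$ be the supremum of $\|f\|/\|f\|_2$ over all symmetric $f\in\cP$ supported in $S_r^k$. This quantity is positive and non-decreasing in $r$. By (ii), the number
$$\alpha=\sup_k\ \limsup_{r\to\infty}\frac{\log\Lambda_k(r)}{\log r}$$
lies in $[0,s]$. We will test Theorem \ref{ineq} on functions which almost attain this exponent.

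Put $\delta=1/10$ and fix $k$ for which the upper limit exceeds $\alpha-\delta$. Next fix integers $n$ and $M$ with
$$n\delta>2\alpha+2\delta\qquad\mbox{and}\qquad 2^{M/2}\ge3\,C_{2k}\,C_k^n,$$
and set $m=2nk+5$. There are arbitrarily large $r$ for which some symmetric $f\in\cP$ supported in $S_r^k$ satisfies
$$\|f\|=1,\qquad\|f\|_2\le r^{\delta-\alpha}.$$
From now on $r$ is a sufficiently large number of this kind. In particular, we have $\Lambda_m(r')\le(r')^{\alpha+\delta}$ for all $r'\ge r$.

Let $S=S_{Mr}$ and $b=\chi1_{S^3}\chi$. The function $b$ attains its maximum at every point of $S$, so $\|b\|_\infty\le|S|^{-1/2}\|b\|_2$. Consider
$$q_j=f^jbf^j,\qquad0\le j\le n.$$
These are symmetric elements of $\cP$ supported in $S^m$, and $\|q_j\|_2$ is non-increasing in $j$. Self-adjointness gives $\|f^n\|=1$, and thus $\|f^n\|_2\ge1/\Lambda_m(r)\ge r^{-\alpha-\delta}$. By \eqref{lower},
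$$\|q_n\|_2\ge c_0^2\,r^{-2\alpha-2\delta}\,\|b\|_2\ge r^{-n\delta}\,\|b\|_2.$$
Consequently, there is $j<n$ with $\|q_{j+1}\|_2\ge r^{-\delta}\|q_j\|_2$. We set
$$a=f^2,\qquad q=\frac{q_j}{(Mr)^{\alpha+\delta}\,\|q_j\|_2}.$$
Then $\|q\|\le1$ and $\|a\|_2\le\|f\|_2\le r^{\delta-\alpha}$. Moreover,
\begin{equation}\label{big}
\langle aq,qa\rangle=\|fqf\|_2^2\ge r^{-2\delta}(Mr)^{-2\alpha-2\delta}\ge M^{-2\alpha-2\delta}\,r^{-6\delta}\,\|a\|_2^2.
\end{equation}

It remains to estimate $\varepsilon$. By (i), we have $\|f\|_1\le C_k^{r/2}r^\delta$ and $|\{a\ne0\}|\le C_{2k}^r$. Hence
$$\varepsilon\le C_{2k}^r\,\frac{\|f\|_1^{2j}\,\|b\|_\infty}{\|q_n\|_2}\le\big(C_{2k}C_k^n\big)^r\,r^{3n\delta}\,c^{-1/2}\,2^{-Mr/2}\le e^{-r}.$$
If $G$ were unitarizable, Theorem \ref{ineq} would give $\langle aq,qa\rangle\le C\|a\|_2^2/r$. As $6\delta<1$, this contradicts \eqref{big} for large $r$.
\end{proof}

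\section{Schottky subgroups}

Let $X$ be a geodesic metric space with base point $o$. For a compact set $Y\subset X$, denote by $\pi_Y(z)$ the set of points of $Y$ nearest to $z$. We call $Y$ \emph{$D$-contracting} if ${\rm diam}\,\pi_Y(\gamma)\le D$ for each geodesic segment $\gamma$ with $d(\gamma,Y)\ge D$. This condition becomes weaker as $D$ grows, and it holds if ${\rm diam}\,Y\le D$. Up to a change of constants, it is the usual notion of strong contraction. We use the standard fact that contracting geodesics are Morse: a quasi-geodesic with the same endpoints as a $D$-contracting geodesic lies at a Hausdorff distance from it which is bounded in terms of $D$ and the quasi-geodesic constants. For both statements see \cite[Section 2]{act}.

\begin{lem}\label{contr}
Let $Y,Y_1,Y_2$ be $D$-contracting.
\begin{enumerate}
\item[(a)] If a geodesic starts at $z$ and ends within distance $D$ of $Y$, then it passes within distance $2D$ of each $p\in\pi_Y(z)$.
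\item[(b)] If $Y_1\cap Y_2\ne\varnothing$, then $Y_1\cup Y_2$ is $10D$-contracting.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is clear if $d(z,Y)\le D$. Otherwise, apply the definition to the segment from $z$ to the first point at distance $D$ from $Y$.

For (b), let $\gamma$ have distance at least $D$ from both sets. If $d(\cdot,Y_1)-d(\cdot,Y_2)$ has no zero on $\gamma$, then $\pi_{Y_1\cup Y_2}(\gamma)$ is one of the sets $\pi_{Y_i}(\gamma)$. Otherwise, choose $z\in\gamma$ at the same distance $t$ from both, and $p_i\in\pi_{Y_i}(z)$. By (a), a geodesic from $z$ to a point of $Y_1\cap Y_2$ contains points $z_i$ with $d(z_i,p_i)\le2D$. Both $d(z,z_i)$ are within $2D$ of $t$, so $d(z_1,z_2)\le4D$ and $d(p_1,p_2)\le8D$. Thus $\pi_{Y_1}(\gamma)\cup\pi_{Y_2}(\gamma)$ has diameter at most $10D$.
\end{proof}

Let $G$ act on $X$ by isometries. A free subgroup $F\le G$ of rank two is a \emph{Schottky subgroup} if $w\mapsto wo$ is a quasi-isometric embedding of $F$, and there is $D$ such that all geodesics between points of $Fo$ are $D$-contracting. Finitely generated subgroups of $F$ are undistorted, so each subgroup of rank two is again Schottky.

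Two isometries $g,h$ are independent if $(i,j)\mapsto d(g^io,h^jo)$ is a proper function on $\mathbb Z^2$. Suitable powers of two independent loxodromic isometries of a hyperbolic space generate a Schottky subgroup. By Bestvina-Fujiwara \cite[Section 5]{bf}, so do suitable powers of two independent rank one isometries of a proper CAT(0) space. Here, rank one means having an axis which bounds no flat half-plane.

Suppose that $G$ is locally compact. We say that the action is \emph{proper along $F$} if the set
\begin{equation}\label{along}
\{g\in(UF)^kU\mid d(o,go)\le R\}
\end{equation}
is relatively compact for all compact $U\subset G$ and all $k$ and $R$. A metrically proper action clearly has this property.

\begin{thm}\label{main}
Let $G$ be a locally compact group acting by isometries on a geodesic metric space. If the action is proper along some Schottky subgroup, then $G$ is not unitarizable.
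\end{thm}
\begin{proof}
Let $F$ be the Schottky subgroup. The kernel of the modular function is closed and unimodular, and contains a rank two subgroup of $[F,F]$. By Lemma \ref{basic}(b), we may therefore assume that $G$ is unimodular.

Let $U$ be a compact symmetric neighbourhood of $e$, let $W_r$ be the ball of radius $r$ in $F$, and put $S_r=UW_rU$. The group $F$ is discrete, so the $F$-translates of a small neighbourhood of $e$ are disjoint. Also, $S_r^k\subset S_1^{rk}$, and the measure of the powers of a compact set grows at most exponentially. This gives condition (i) of Theorem \ref{criterion}. We prove (ii) with $s=3/2$ by the centroid method, which goes back to \cite{haagerup}, see \cite{chatterjiruane,sapir}. Fix $k$. The letter $C$ denotes constants which may depend on $k$, but not on $r$.

Enlarge $D$ so that the elements of $U$ and $W_1$ move $o$ by at most $D$. By the Morse property, we may also assume that for $w\in F$ each geodesic $[o,wo]$ is within Hausdorff distance $D$ of $\{vo\mid v\mbox{ is a prefix of }w\}$. For $g\in S_r^k$ choose, in a Borel way, a factorization $g=g_1\cdots g_{3k}$ with factors in $U$ or $W_r$ according to $S_r^k=(UW_rU)^k$. Let $Y(g)$ be a broken geodesic through the points $g_1\cdots g_io$, where $0\le i\le3k$. By Lemma \ref{contr}(b), it is $D'$-contracting for $D'=10^{3k}D$. Spell the factors from $W_r$ as reduced words, and let $P(g)\subset S_r^k$ be the set of prefixes of the resulting expression for $g$. Then $Y(g)$ lies within distance $D$ of $P(g)o$, and the set $N(g)=P(g)U$ satisfies
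\begin{equation}\label{N}
|N(g)|\le Cr.
\end{equation}

Next, choose a Borel map $x\mapsto\bar x$ on $G$ with countable range and $x\in\bar xU$. Let $\gamma_x$ be a geodesic from $o$ to $\bar xo$ which depends only on $\bar x$, and put
$$M(x)=\{z\in xS_r^{2k+1}\mid d(zo,\gamma_x)\le4D'\}.$$
The points of $M(x)o$ are within distance $Cr$ of the end of $\gamma_x$. They are therefore covered by $Cr$ balls of radius $4D'+1$. If $z,z'\in M(x)$ lie over the same ball, then $z^{-1}z'$ belongs to $(U^2F)^{4k+2}U^2$ and moves $o$ by at most $8D'+2$. By properness along $F$, it lies in a compact set which is independent of $x$ and $r$. Hence
\begin{equation}\label{M}
|M(x)|\le Cr.
\end{equation}

Suppose that $g=y^{-1}x\in S_r^k$, and let $p$ be a point of $yY(g)$ nearest to $o$. Both $\gamma_x$ and $\gamma_y$ end within distance $D$ of $yY(g)$. By Lemma \ref{contr}(a), both pass within distance $2D'$ of $p$. Choose $v\in P(g)$ with $d(yvo,p)\le D$. Every $z\in yvU$ satisfies $d(zo,p)\le2D$, and both $y^{-1}z$ and $x^{-1}z$ lie in $S_r^{2k+1}$. This shows that
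\begin{equation}\label{centre}
|M(x)\cap M(y)\cap yN(y^{-1}x)|\ge|yvU|=|U|.
\end{equation}

Finally, let $f$ be a symmetric bump supported in $S_r^k$, and let $\xi,\eta\in L^2(G)$ be non-negative. Put $\hat\xi(z)=(\int\xi(y)^21_{M(y)}(z)\,dy)^{1/2}$ and define $\hat\eta$ in the same way. By \eqref{M}, we have $\|\hat\xi\|_2^2\le Cr\|\xi\|_2^2$, and likewise for $\eta$. By \eqref{N} and unimodularity, every $z\in G$ satisfies
$$\iint f(y^{-1}x)^2\,1_{N(y^{-1}x)}(y^{-1}z)\,dx\,dy=\int f(g)^2\,|N(g)|\,dg\le Cr\|f\|_2^2.$$
We use \eqref{centre}, and then the Cauchy-Schwarz inequality, first in $(x,y)$ and then in $z$:
\begin{align*}
|U|\,\langle\xi f,\eta\rangle&\le\iiint\xi(y)1_{M(y)}(z)\,\eta(x)1_{M(x)}(z)\cdot f(y^{-1}x)1_{N(y^{-1}x)}(y^{-1}z)\,dx\,dy\,dz\\
&\le(Cr)^{1/2}\|f\|_2\int\hat\xi(z)\,\hat\eta(z)\,dz\\
&\le(Cr)^{3/2}\,\|f\|_2\,\|\xi\|_2\,\|\eta\|_2.
\end{align*}
This proves (ii), and Theorem \ref{criterion} applies.
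\end{proof}

When the space is proper, no assumption on the topology of $G$ is needed. The action does not have to be proper or cocompact.

\begin{cor}\label{proper}
A topological group which acts by isometries on a proper geodesic space and has a Schottky subgroup is not unitarizable. This applies in particular to an action on a proper CAT(0) space with two independent rank one isometries.
\end{cor}
\begin{proof}
With the topology of pointwise convergence, the isometry group of a proper metric space is locally compact and second countable, and its action is metrically proper. Apply Theorem \ref{main} to the closure of the image of the group, and use Lemma \ref{basic}(a).
\end{proof}

We now turn to spaces which need not be proper. Call an isometric action of a locally compact group \emph{acylindrical} if for each $\epsilon>0$ there is $\rho(\epsilon)$ such that
$$\{g\in G\mid d(x,gx)\le\epsilon,\ d(y,gy)\le\epsilon\}$$
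is relatively compact whenever $d(x,y)\ge\rho(\epsilon)$. No uniform bound on the size of this set is required. The next proof uses the condition only for $x,y$ in one orbit of a Schottky subgroup.

\begin{cor}\label{acyl}
A locally compact group which acts acylindrically on a geodesic hyperbolic space, with two independent loxodromic elements, is not unitarizable.
\end{cor}
\begin{proof}
Let $F$ be a Schottky subgroup. We show that the set \eqref{along} is relatively compact. Suppose that triangles are $\delta$-slim, let $D$ bound the Hausdorff distance between $[o,wo]$ and the orbit of the prefixes of $w\in F$, and put $\epsilon=2k\delta+2D$. Choose $\ell\geq1$ such that $d(o,vo)\ge\rho(2\epsilon)$ for all $v\in F$ of word length $|v|\ge\ell$. Let $B$ be the set of all $b\in G$ for which there are $v,v'\in F$ with
$$\ell\le|v|\le4k\ell,\qquad d(bo,o)\le\epsilon,\qquad d(bvo,v'o)\le\epsilon.$$
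Only finitely many pairs $(v,v')$ occur. If $b_1,b_2$ belong to the same pair, then $b_1^{-1}b_2$ moves both $o$ and $vo$ by at most $2\epsilon$. So $B$ is relatively compact. It does not depend on $U$, and we may enlarge $U$ so that it contains $e$, $B$ and $B^{-1}$.

Let $g$ belong to \eqref{along}, and write $g=u_0w_1u_1\cdots w_ku_k$ with $u_i\in U$, $w_i\in F$ and $\sum|w_i|$ minimal. It is enough to bound the lengths $|w_i|$ independently of $g$. Applying the partial products to $o$ and joining $go$ back to $o$, we get a geodesic polygon with $2k+2$ sides. The sides which do not come from some $w_i$ have bounded length. Let $P_i$ be the set of elements $u_0w_1\cdots u_{i-1}v$ with $v$ a prefix of $w_i$. Each side lies within $2k\delta$ of the union of the others. So each point of $P_io$ is within $\epsilon$ of a side of bounded length, or of $P_jo$ for some $j\ne i$. As $F$ is quasi-isometrically embedded, the first case occurs for a bounded number of elements of $P_i$.

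Suppose that $|w_i|$ is very large. Then there is $j\ne i$ such that at least $|w_i|/2k$ elements $z\in P_i$, other than the first and the last, satisfy $d(zo,P_jo)\le\epsilon$. List them in order and consider every $\ell$-th one. We find two, $z$ and $zv$, with $\ell\le|v|\le4k\ell$. If $z'$ and $z'v'$ are corresponding elements of $P_j$, then $z'^{-1}z\in B$. We can thus replace the part of the expression for $g$ between $z$ and $z'$ by a single element of $U$, inserting trivial factors if necessary. This shortens $w_i$ and lengthens no other word, in contradiction to minimality.
\end{proof}

For trees, both properness and acylindricity can be dropped. Continuity of an action on a simplicial tree means that vertex stabilizers are open.

\begin{cor}\label{tree}
A topological group $G$ which acts on a simplicial tree with two independent hyperbolic elements is not unitarizable. In particular, this holds if $G=G_1*_HG_2$, where $H$ is open, $[G_1:H]\ge3$ and $[G_2:H]\ge2$.
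\end{cor}
\begin{proof}
We pass to the minimal invariant subtree, with vertex set $V$. Every half-tree then contains the axis of a hyperbolic element.

Suppose first that $G_vv'$ is finite for all adjacent vertices $v,v'$. Let $g,h$ be independent and hyperbolic, let $o\in V$, and consider the open subgroup $Q=\langle G_o,g,h\rangle$. The $Q$-translates of $[o,go]\cup[o,ho]$ form a subtree with finitely many orbits of oriented edges. Each orbit contains only finitely many edges starting at a given vertex, so this subtree is locally finite. Corollary \ref{proper} applies to $Q$, and Lemma \ref{basic}(a) finishes this case.

In the remaining case we adapt the classical derivation for the free group of infinite rank \cite{bozejko,pisier}. Let $v,v'$ be adjacent with $G_vv'$ infinite, and choose a hyperbolic element $g$ whose axis lies on the side of $v'$. The geodesic $[v,gv]$ is then a path $(v_0,\dots,v_n)$ for which both $G_{v_0}v_1$ and $G_{v_n}v_{n-1}$ are infinite. Take a geodesic path with this property and $n\ge1$ minimal, and let $\Sigma$ be its $G$-orbit. By minimality, $G_{v_i}v_{i-1}$ is finite for $0<i<n$. Hence there is $m$ such that every edge is the last edge of at most $m$ paths in $\Sigma$.

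For $o\in V$, define a kernel $K_o$ on $V\times V$ as follows. Put $K_o(x,y)=1$ if $[x,y]\in\Sigma$ and its last edge points towards $o$, and $K_o(x,y)=0$ otherwise. The kernels $K_o$ and $K_{o'}$ differ only on paths whose last edge lies in $[o,o']$. A ball of radius $n$ contains at most $2n$ edges of $[o,o']$. So $K_o-K_{o'}$ has at most $2nm$ non-zero entries in each row and column, and has norm at most $2nm$ on $\ell^2(V)$.

Assume that $G$ is unitarizable. Apply Lemma \ref{basic}(c) to the permutation representation $\sigma$ on $\ell^2(V)$ and to $\partial(g)=(K_o-K_{go})\sigma(g)$. We get a $G$-invariant kernel $K=K_o-B$ which differs from every $K_{o'}$ by a bounded operator. It takes a constant value $t$ on the pairs of endpoints of paths in $\Sigma$. Infinitely many of these paths start at $v_0$, and $K_{v_0}$ vanishes on them, so $t=0$. Infinitely many end at $v_n$, and $K_{v_n}$ equals $1$ on them, so $t=1$. This is a contradiction.
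\end{proof}

\begin{rem}
We have not solved Dixmier's problem for all locally compact groups, and the inequality of Theorem \ref{ineq} does not characterize amenability. Consider $G=\R^2\rtimes{\rm SL}_2(\R)$, and let $\eta$ be the supremum in \eqref{dist}. Averaging $A$ over $\R^2$ moves it by at most $\eta$ and does not increase the supremum. Now $\lambda$ is induced from the solvable stabilizer $H$ of a non-trivial character of $\R^2$, and $\lambda(\R^2)''=L^\infty(G/H)$. The averaged operator is thus an $H$-equivariant operator-valued function on $G$, whose essential range has diameter at most $\eta$. An $H$-fixed point in the weakly closed convex hull of this range defines an element of $\lambda(G)'$. So \eqref{dist} holds with $C_0=2$, and the inequality of Theorem \ref{ineq} follows, although $G$ is not amenable. For this group, Corollary \ref{proper} still applies, because its proof replaces $G$ by its image in the isometry group of the hyperbolic plane. A general solution will also have to use representations other than the regular one.
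\end{rem}

\end{document}
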